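\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{XOS Is a Maximal Domain for Conditional Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\begin{flushright}
{\em ``Possession is nine points of the law'' --- English proverb}
\end{flushright}
In a {\em conditional equilibrium}, no buyer pays more than her bundle is worth to her, and no buyer wants to add items to it. The notion describes labor markets with job security, and it underlies the pure equilibria of simultaneous second-price auctions. Fu, Kleinberg and Lavi showed that such an equilibrium exists whenever valuations are XOS. They asked for a maximal class of valuations that contains the unit-demand valuations and guarantees existence. The known upper and lower bounds on such a class meet only for three or fewer items.

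We prove the following results.
\begin{itemize}
\item When the number of items is unrestricted, XOS is a maximal class. For every valuation outside XOS, one can add items, one XOS buyer and several unit-demand buyers so that no conditional equilibrium exists, efficient or not. Consequently, XOS is also maximal for the existence of pure Nash equilibria without overbidding in simultaneous second-price auctions.
\item XOS is not the only maximal class. It is, however, the only one that contains the additive valuations and is closed under pointwise maxima.
\item When the number of items is fixed at $m\ge5$, neither of the known bounds is tight, and there is more than one maximal class. A quantitative form of the first result still applies: any class that extends XOS and guarantees existence is approximately XOS on all bundles of size $o(m^{1/3})$.
\end{itemize}
\end{abstract}

\section{Introduction}

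Suppose that a set $M$ of $m$ indivisible items is to be divided among $n$ buyers. Buyer $i$ has a valuation $v_i:2^M\to\mathbb{R}_{\ge0}$, which is monotone and satisfies $v_i(\emptyset)=0$. Every item $j$ carries a price $p_j\ge0$, and a bundle $T$ costs $p(T)=\sum_{j\in T}p_j$. We write $v(T\mid B)=v(B\cup T)-v(B)$ for the value that $T$ adds to $B$.

For which valuations can prices be relied upon to stabilize the market? For Walrasian equilibrium the answer is classical. Gross substitutes valuations guarantee existence \citep{KC82}. Conversely, any valuation outside this class can be combined with unit-demand buyers to form a market with no equilibrium \citep{GS99}. Gross substitutes is therefore called a {\em maximal domain}.

\paragraph{Conditional equilibrium.}
\citet{FKL12} introduced a weaker notion, in which a buyer may acquire more items or leave the market, but may not give up only part of her bundle. An allocation $(A_1,\ldots,A_n)$ and prices $p$ form a {\em conditional equilibrium} if, for every buyer $i$,
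\[
p(A_i)\le v_i(A_i)
\qquad\text{and}\qquad
v_i(T\mid A_i)\le p(T)\quad\text{for all }T\subseteq M\setminus A_i.
\]
If buyers are firms, items are workers and prices are salaries, this is stability in a labor market with job security \citep{FKLS17}. The same conditions hold at every pure Nash equilibrium of simultaneous second-price auctions in which nobody overbids.

Call a class of valuations {\em safe} if every market drawn from it has a conditional equilibrium. The class XOS, which consists of the pointwise maxima of additive valuations, is safe. It is much larger than gross substitutes.

\paragraph{The maximal domain problem.}
\citet{FKL12} asked for an analogue of the Gul--Stacchetti theorem:

\begin{center}
{\em What is a maximal safe class that contains the unit-demand valuations?}
\end{center}

Two bounds are known \citep{FKL12,FKLS17}. The class of {\em almost fractionally subadditive} (AFS) valuations is safe. It differs from XOS only in the constraint imposed on the grand bundle $M$. In the other direction, every safe class that contains the unit-demand valuations consists of {\em symmetrically fractionally subadditive} (SFS) valuations. These are the valuations for which the marginal values of the items in a bundle sum to at most the value of the bundle. The two classes coincide for $m\le3$ and differ for larger $m$.

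The gap is hard to close because there is no exact first welfare theorem for conditional equilibria. A buyer with surplus may hold an item that is worthless to her, at a price high enough to deter everyone else. A non-existence proof must therefore exclude every allocation, including the wasteful ones.

\subsection{Maximality of XOS}

Our main result answers the question when a class of valuations is not tied to a particular number of items.

\medskip\noindent
{\bf Theorem 1.} [Corollary~\ref{cor:maximal}] For every valuation $v$ that is not XOS, there is a market with no conditional equilibrium whose buyers are $v$, one XOS buyer and finitely many unit-demand buyers. The market may contain additional items, which $v$ ignores.
\medskip

Thus XOS is a maximal safe class. Unlike in the Walrasian case, unit-demand opponents do not suffice: a single SFS buyer facing any submodular opponents always has a conditional equilibrium (Proposition~\ref{prop:onesfs}).

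Theorem 1 also shows that the existence theorem of \citet{CKS16} for simultaneous second-price auctions cannot be extended to any class larger than XOS (Corollary~\ref{cor:nash}).

Another difference from the Walrasian case is that the maximal class is not unique.

\medskip\noindent
{\bf Theorem 2.} [Theorem~\ref{thm:other}] There is a safe class that is closed under renaming items, contains all submodular valuations, and contains a valuation that is not XOS.

\subsection{A Fixed Number of Items}

The bounds of \citet{FKL12} are stated for a fixed set of items. In that setting XOS cannot be exactly maximal, since AFS is safe. We show that neither bound is the answer.

\medskip\noindent
{\bf Theorem 3.} [Theorems~\ref{thm:five} and~\ref{thm:afs}] For every $m\ge4$, AFS is not a maximal safe class on $m$ items. For every $m\ge5$, SFS is not safe, and more than one maximal safe class contains the unit-demand valuations.
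\medskip

There is nevertheless little room to extend XOS. In any safe class on $m$ items that contains XOS, every valuation satisfies the XOS inequalities on bundles of size $s$ up to a relative error of $12(s^3/m)^{1/5}$ (Corollary~\ref{cor:fixed}).

\subsection{Our Techniques}

\noindent{\bf A challenger with no spare budget.}
A valuation $v$ fails to be XOS exactly when some bundle $S$ has no supporting prices. Equivalently, no prices of total $v(S)$ charge every $T\subseteq S$ at least the loss $\ell(T)=v(S)-v(S\setminus T)$. So $v$ cannot keep all of $S$ against a {\em challenger} whose marginal value for each $T$ is close to $\ell(T)$. The challenger, in turn, must be unable to keep what she takes. For each $X\subseteq S$ we find the cheapest prices on $X$ that stop $v$ from taking any part of $X$ back. A slightly discounted copy of these prices becomes one additive clause of the challenger.

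\medskip\noindent{\bf Removing the surplus.}
To make these clauses act as complements, we supply many additional items and give each clause a different weight on them. The challenger could use the surplus from these items to defend $X$. We remove it with a ladder of unit-demand buyers. Whichever clause is in use, some buyer on the ladder holds no additional item and forces the price of all of them almost up to the challenger's value. Each buyer on the ladder can hold only one such item, so together they have almost no surplus of their own.

\subsection{Summary and Open Problems}

With an unrestricted number of items, XOS is a maximal domain for conditional equilibria, and it is not the only one. For a fixed $m\ge5$ we refute both known candidates and rule out uniqueness, but we do not give an explicit description of a maximal class. Whether SFS is safe on exactly four items also remains open, as does the best error term in Corollary~\ref{cor:fixed}.

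\section{Comparison to Related Work}

The closest works are \citet{FKL12} and \citet{FKLS17}. The equilibrium notion, its connection to item bidding, the classes AFS and SFS, and the two bounds above all come from these papers. So does the use of supporting prices and marginal prices at an optimal allocation, which we restate as Lemma~\ref{lem:transfer}. The second paper also shows that AFS is maximal for the stronger requirement that an {\em efficient} allocation be supported. That result leaves open the possibility of inefficient equilibria. Theorem~\ref{thm:afs} shows that, for fixed $m$, the two requirements do have different answers.

For simultaneous second-price auctions, \citet{CKS16} proved that XOS bidders always have a pure equilibrium without overbidding. Particular subadditive instances without one are known \citep{BR11,DFK15}. \citet[Theorem A.1]{DK17} give an instance in which even weak no-overbidding cannot be satisfied. These results show that existence fails for some valuations outside XOS. Ours shows that it can fail for each of them.

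The form of Theorem 1 follows \citet{GS99}. The characterization of XOS by supporting prices is standard \citep{DNS05,Fei09}. Our challenger exploits the fact that the marginal valuations of a non-submodular buyer can exhibit complements, which goes back to \citet{LLN06}.

\section{Preliminaries: Equilibria, Valuations and Domains}

An {\em allocation} is a partition $A=(A_1,\ldots,A_n)$ of $M$, and its {\em welfare} is $\sum_i v_i(A_i)$. An allocation of maximum welfare is {\em optimal}. We omit braces around single items, and we often name a buyer by her valuation.

\begin{definition}[\citealp{FKL12}]
An allocation $A$ and prices $p\ge0$ form a {\em conditional equilibrium} if every buyer $i$ satisfies:
\begin{enumerate}
\item {\bf Individual rationality:} $p(A_i)\le v_i(A_i)$.
\item {\bf Outward stability:} $v_i(T\mid A_i)\le p(T)$ for all $T\subseteq M\setminus A_i$.
\end{enumerate}
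\end{definition}

Allowing a set $U$ of items to remain unsold at price zero would not affect existence. In that case $v_i(U\mid A_i)=0$, so $v_i(T\mid A_i\cup U)=v_i(T\cup U\mid A_i)\le p(T)$, and $U$ can be given to any buyer $i$.

\paragraph{Valuation classes.}
For $\delta\ge0$, nonnegative prices on a bundle $S$ are {\em $\delta$-supporting} for $v$ if
\[
p(S)=v(S)\qquad\text{and}\qquad p(Z)\le v(Z)+\delta\, v(S)\quad\text{for all }Z\subseteq S.
\]
They are {\em supporting} if $\delta=0$. The {\em marginal prices} on $S$ are $p_j=v(j\mid S\setminus j)$. We use the following classes, each of which contains the previous one.
\begin{itemize}
\item Unit-demand: $v(B)=\max_{j\in B}v(j)$ for nonempty $B$.
\item Submodular: $v(j\mid B)\ge v(j\mid B')$ whenever $B\subseteq B'$ and $j\notin B'$.
\item XOS: $v$ is a pointwise maximum of finitely many nonnegative additive functions, called {\em clauses}. Equivalently, every bundle has supporting prices.
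\item AFS: every bundle other than $M$ has supporting prices, and $\sum_{j\in M}v(j\mid M\setminus j)\le v(M)$.
\item SFS: $\sum_{j\in B}v(j\mid B\setminus j)\le v(B)$ for every bundle $B$.
\end{itemize}
If $B$ has supporting prices, then $v(B)\le v(Z)+v(B\setminus Z)$ for all $Z\subseteq B$. The SFS inequality can be written as $(|B|-1)v(B)\le\sum_{j\in B}v(B\setminus j)$. By induction on $|B|$, every SFS valuation therefore satisfies
\begin{equation}\label{eq:singles}
v(B)\le\sum_{j\in B}v(j).
\end{equation}

\paragraph{Domains.}
Items come from a countably infinite universe. A valuation depends on finitely many of them and ignores the rest. A {\em domain} is a set of valuations. A market from a domain has finitely many buyers with valuations in the domain, repetitions allowed, and a finite item set that includes all items on which they depend. A domain is {\em safe} if every such market has a conditional equilibrium, and {\em maximal} if it is safe and no strictly larger domain is safe. An {\em $m$-item domain} is defined in the same way, with the item set fixed. By Zorn's lemma, every safe domain lies in a maximal one.

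All of our existence proofs rely on the following observation.

\begin{lemma}\label{lem:transfer}
Fix an allocation $A$, prices $p\ge0$, a buyer $i$ and a set $T\subseteq M\setminus A_i$. Suppose that transferring $T$ to $i$ does not increase the welfare, and that every buyer $k\ne i$ satisfies
\begin{equation}\label{eq:loss}
p(T\cap A_k)\ge v_k(A_k)-v_k(A_k\setminus T).
\end{equation}
Then $v_i(T\mid A_i)\le p(T)$. Inequality~\eqref{eq:loss} holds if the prices on $A_k$ are supporting for $v_k$. It also holds if they are her marginal prices and $|T\cap A_k|\le1$.
\end{lemma}

\begin{proof}
The gain of buyer $i$ is at most the total loss of the others, which is at most $p(T)$ by~\eqref{eq:loss}. For supporting prices, $p(T\cap A_k)=v_k(A_k)-p(A_k\setminus T)\ge v_k(A_k)-v_k(A_k\setminus T)$. The claim for marginal prices holds by definition.
\end{proof}

In particular, an optimal allocation in which every bundle has supporting prices is part of a conditional equilibrium. This recovers the known fact that XOS is safe. It also explains why our construction needs an opponent who is not submodular.

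\begin{proposition}\label{prop:onesfs}
A market with one SFS buyer and any number of submodular buyers has a conditional equilibrium.
\end{proposition}

\begin{proof}
Take an optimal allocation, with marginal prices for the SFS buyer and supporting prices for the others. All buyers are individually rational. By Lemma~\ref{lem:transfer}, the SFS buyer is outward stable and nobody gains by adding a single item. For a submodular buyer the latter implies outward stability.
\end{proof}

\section{XOS Is a Maximal Domain}

In this section we show how to extract approximately supporting prices from any conditional equilibrium of a suitable market. The main theorem is quantitative.

\begin{theorem}\label{thm:main}
Let $v$ be a valuation on $M$, let $S\subseteq M$ have size $s\ge1$, and let $0<\eps<1/4$. Suppose that $|M\setminus S|\ge80s^3/\eps^5$. Then there are an XOS valuation and $\lceil4s/\eps^2\rceil$ unit-demand valuations on $M$ with the following property. If the market formed by them and $v$ has a conditional equilibrium, then $v$ has $4\eps$-supporting prices on $S$.
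\end{theorem}

If $v(S)=0$, then zero prices are supporting. So we may rescale and assume that $v(S)=1$. We begin by preparing the clauses of the XOS buyer.

For $X\subseteq S$, let $\ell(X)=v(S)-v(S\setminus X)$. This function is monotone and takes values in $[0,1]$.

\begin{definition}
A {\em cover} of $X\subseteq S$ is a vector $a\in\mathbb{R}_{\ge0}^X$ such that $a(T)\ge v(T\mid S\setminus X)$ for all $T\subseteq X$. Let $a^X$ be a cover of minimum total weight, extended by zeros to $S$. We write
\[
c(X)=a^X(X)\qquad\text{and}\qquad f_X=c(X)-\ell(X).
\]
\end{definition}

We think of $f_X$ as a fixed cost attached to the vector $a^X$. The next lemma says that $a^X$, net of this cost, never exceeds $\ell$. By definition, it equals $\ell$ on $X$ itself.

\begin{lemma}\label{lem:cover}
For all $X,Y\subseteq S$, we have $0\le f_X\le s-1$ and $a^X(Y)-f_X\le\ell(Y)$.
\end{lemma}

\begin{proof}
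Taking $T=X$ in the definition of a cover gives $c(X)\ge\ell(X)$. Putting weight $\ell(X)$ on each item of $X$ gives a cover, so $c(X)\le s\,\ell(X)$. This proves the first claim. For the second,
\[
a^X(X\setminus Y)\ge v(X\setminus Y\mid S\setminus X)=\ell(X)-\ell(X\cap Y).
\]
Hence $a^X(Y)=c(X)-a^X(X\setminus Y)\le f_X+\ell(X\cap Y)\le f_X+\ell(Y)$.
\end{proof}

\paragraph{The market.}
Let $E=M\setminus S$ and $N=|E|$, and set
\[
\lambda=1-\eps,\quad
\eta=\frac{\eps}{2s},\quad
K=\frac{N}{1+2\eta},\quad
h=\frac{\eps^2}{2N},\quad
L=\Big\lceil\frac{4s}{\eps^2}\Big\rceil,\quad
H=v(M)+1.
\]
For $X\subseteq S$, let $b_X=\lambda(s-f_X)/K$. Besides $v$, the market has the following buyers.
\begin{itemize}
\item The {\em challenger} has the XOS valuation
\[
u(B)=\max_{X\subseteq S}\Big\{\lambda\,a^X(B\cap S)+(H+b_X)\,|B\cap E|\Big\}.
\]
\item For $t=0,\ldots,L-1$, the unit-demand buyer $z_t$ has value $H+th$ for every bundle that meets $E$, and value $0$ for every other bundle.
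\end{itemize}
Since $K\ge N/2$ and $1\le s-f_X\le s$, we have
\begin{equation}\label{eq:ladder}
0<b_X\le\frac{2s}{N}\le Lh
\qquad\text{and}\qquad
(L-1)h<\frac{2s}{N}<H.
\end{equation}
Since $L\le5s/\eps^2$ and $N\ge80s^3/\eps^5$, we also have
\begin{equation}\label{eq:small}
\frac{L}{K}\le\frac{\eps^3}{8s^2}\le\eta
\qquad\text{and}\qquad
\frac{2sL}{N}\le\frac{\eps^3}{8s}=\frac{\eta\eps^2}{4}.
\end{equation}

Fix a conditional equilibrium $(A,p)$ of this market. Partition $S$ into the set $Z$ held by $v$, the set $W$ held by $u$, and the set $Y$ held by the unit-demand buyers. From now on, $X$ denotes $W\cup Y=S\setminus Z$. Let $C\subseteq S$ index a clause that attains $u(A_u)$, and put
\[
\alpha=a^C(W)\qquad\text{and}\qquad\theta=\frac{|A_u\cap E|}{K}.
\]
We first show that the challenger holds almost all of $E$, and that the unit-demand buyers spend almost nothing on $S$.

\begin{lemma}\label{lem:few}
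We have $A_v=Z$, $\;1+\eta\le\theta\le1+2\eta$, and $p(Y)\le\eta\eps^2/4$.
\end{lemma}

\begin{proof}
By outward stability of $u$,
\begin{equation}\label{eq:outside}
p_e\ge u(e\mid A_u)\ge H+b_C>H\qquad\text{for all }e\in E\setminus A_u.
\end{equation}
Since $v(M)<H$, individual rationality prevents $v$ from holding an item of $E$. Each $z_t$ has value less than $2H$, so she holds at most one. Thus $N-L\le|A_u\cap E|\le N$, and the bounds on $\theta$ follow from~\eqref{eq:small}.

If $z_t$ holds no item of $E$, then her value is zero and she pays nothing. If she holds one, then by~\eqref{eq:outside} she pays at most $th<2s/N$ for her items in $S$. Summing over $t$ and applying~\eqref{eq:small} gives the bound on $p(Y)$.
\end{proof}

Next we show that the challenger cannot use her items in $E$ to subsidize her items in $S$.

\begin{lemma}\label{lem:noslack}
We have $p(W)\le\lambda\alpha+\eps^2/2$.
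\end{lemma}

\begin{proof}
By~\eqref{eq:ladder}, there is a $t\in\{0,\ldots,L-1\}$ with $b_C-h\le th<b_C$. By~\eqref{eq:outside}, any item of $E$ held by $z_t$ would cost more than her value. So she holds none, and her outward stability gives $p_e\ge H+th\ge H+b_C-h$ for every $e\in E$. Individual rationality of $u$ now yields
\[
p(W)\le u(A_u)-p(A_u\cap E)\le\lambda\alpha+h\,|A_u\cap E|\le\lambda\alpha+\eps^2/2.\qedhere
\]
\end{proof}

The remaining steps use two inequalities. By Lemma~\ref{lem:cover} and monotonicity of $\ell$,
\begin{equation}\label{eq:net}
\alpha-f_C\le\ell(W)\le\ell(X)=c(X)-f_X.
\end{equation}
Moreover, $u(A_u)=H|A_u\cap E|+\lambda\big(\alpha+\theta(s-f_C)\big)$. For any $T\subseteq S$, the clause indexed by $T$ shows that $u(A_u\cup T)\ge H|A_u\cap E|+\lambda\big(c(T)+\theta(s-f_T)\big)$. Outward stability of $u$ therefore gives
\begin{equation}\label{eq:demand}
p(T\setminus W)\ge\lambda\big(c(T)-\theta f_T-\alpha+\theta f_C\big)\qquad\text{for all }T\subseteq S.
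\end{equation}

The following lemma shows that $v$ keeps almost all of her value. It is here that we need $\theta>1$: this makes the challenger favor clauses with a low fixed cost, and these put little weight on $W$.

\begin{lemma}\label{lem:keeps}
We have $\ell(X)\le\eps$.
\end{lemma}

\begin{proof}
By~\eqref{eq:net}, $f_C-f_X\ge\alpha-c(X)$. Applying~\eqref{eq:demand} with $T=X$, we get
\[
p(Y)\ge\lambda\big(c(X)-\alpha+\theta(f_C-f_X)\big)\ge\lambda(\theta-1)\big(\alpha-c(X)\big).
\]
By Lemma~\ref{lem:few}, it follows that $\lambda\alpha\le\lambda c(X)+\eps^2/4$.

Buyer $v$ holds exactly $S\setminus X$. Her outward stability thus says that the prices on $X$ form a cover of $X$. Together with Lemmas~\ref{lem:few} and~\ref{lem:noslack}, this gives
\[
c(X)\le p(W)+p(Y)\le\Big(\lambda c(X)+\frac{\eps^2}{4}+\frac{\eps^2}{2}\Big)+\frac{\eps^2}{4}=(1-\eps)\,c(X)+\eps^2.
\]
Hence $\ell(X)\le c(X)\le\eps$.
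\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $T\subseteq S$. By Lemmas~\ref{lem:cover} and~\ref{lem:few},
\[
c(T)-\theta f_T=\ell(T)-(\theta-1)f_T\ge\ell(T)-2\eta s=\ell(T)-\eps.
\]
By~\eqref{eq:net} and Lemma~\ref{lem:keeps}, $\theta f_C-\alpha\ge f_C-\alpha\ge-\eps$. Substituting both bounds into~\eqref{eq:demand} gives
\[
p(T\cap Z)+p(Y)\ge p(T\setminus W)\ge\lambda\big(\ell(T)-2\eps\big)\ge\ell(T)-3\eps.
\]
Since $p(Y)\le\eps$, we conclude that $p(T\cap Z)\ge\ell(T)-4\eps$.

Let $q$ agree with $p$ on $Z$ and be zero on $X$. Individual rationality of $v$ gives $q(S)\le v(Z)\le1$. Raise one coordinate of $q$ until $q(S)=1$. Then every $B\subseteq S$ satisfies
\[
q(B)=1-q(S\setminus B)\le1-\ell(S\setminus B)+4\eps=v(B)+4\eps,
\]
so $q$ is $4\eps$-supporting.
\end{proof}

\begin{corollary}\label{cor:maximal}
For every valuation $v$ that is not XOS, some market consisting of $v$, one XOS buyer and finitely many unit-demand buyers has no conditional equilibrium. Hence XOS is a maximal domain. It is the only safe domain that contains the additive valuations and is closed under pointwise maxima.
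\end{corollary}

\begin{proof}
Some bundle $S$ has no supporting prices for $v$. The set $\{p\in\mathbb{R}^S_{\ge0}:p(S)=v(S)\}$ is compact, so for some $\eps\in(0,1/4)$ it contains no $4\eps$-supporting prices either. Add enough items that $v$ ignores, and apply Theorem~\ref{thm:main}. For the last claim, a domain with the two stated properties contains XOS, so if it is safe it equals XOS.
\end{proof}

\subsection{Simultaneous Second-Price Auctions}

In this game, every buyer places a nonnegative bid on every item. Each item goes to a highest bidder, according to a fixed tie-breaking rule, at the highest competing bid. A bid profile satisfies {\em weak no-overbidding} if each buyer's bids on the bundle that she wins sum to at most its value. It satisfies {\em strong no-overbidding} if the same holds for every bundle. \citet{CKS16} proved that XOS buyers always have a pure Nash equilibrium that satisfies strong no-overbidding. We obtain a converse, using the connection to conditional equilibria observed by \citet{FKL12}.

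\begin{corollary}\label{cor:nash}
XOS is a maximal domain for the existence of pure Nash equilibria with weak no-overbidding, and also with strong no-overbidding.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:maximal}, it suffices to derive a conditional equilibrium from a pure equilibrium with weak no-overbidding. Let $A$ be its allocation, and let $p_j$ be the winning bid on item $j$. Individual rationality is immediate. Suppose that $v_i(T\mid A_i)>p(T)$ for some $T\subseteq M\setminus A_i$. Buyer $i$ can bid just above the highest competing bid on every item of $A_i\cup T$, and zero elsewhere. She then wins at least $A_i\cup T$ and pays $p(T)$ more than before. This is a profitable deviation.
\end{proof}

\section{Other Maximal Domains}

Corollary~\ref{cor:maximal} shows that nothing can be added to XOS. We now show that some complementarities become admissible once part of XOS is given up. For distinct items $i,j,k$, define
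\[
v_{ijk}(B)=2\cdot\one\big[B\cap\{i,j\}\ne\emptyset\big]+\one\big[\{i,j,k\}\subseteq B\big].
\]
This valuation is not XOS, since $v_{ijk}(\{i,j,k\})=3$ while $v_{ijk}(\{i,j\})+v_{ijk}(k)=2$.

\begin{theorem}\label{thm:other}
The domain consisting of all submodular valuations and all valuations $v_{ijk}$ is safe. Hence some maximal domain other than XOS contains the unit-demand valuations.
\end{theorem}

\begin{proof}
Take an optimal allocation. Call a buyer $v_{ijk}$ {\em complete} if she holds all of $i,j,k$. For complete buyers we use marginal prices, which are $1$ on each of these three items and $0$ on the rest of the bundle. Every other buyer is submodular on the subsets of her bundle, so we can use supporting prices for her. All buyers are individually rational. By Lemma~\ref{lem:transfer}, nobody gains by adding a single item. In particular, the submodular buyers are outward stable.

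Consider a buyer $v_{ijk}$ who adds a set $T$. We may assume that $T\subseteq\{i,j,k\}$. If she holds neither $i$ nor $j$, then $p_i,p_j\ge2$, and her gain is at most $2|T\cap\{i,j\}|\le p(T)$. Otherwise her gain is at most $1$. If $T$ contains one of the three priced items of a complete buyer, then $p(T)\ge1$. If it does not, then no complete buyer loses value when $T$ is transferred, and Lemma~\ref{lem:transfer} applies.
\end{proof}

\section{A Fixed Number of Items}

In this section the item set is fixed. Theorem~\ref{thm:main} does not require $v$ to ignore the items outside $S$, so it still limits how far XOS can be extended.

\begin{corollary}\label{cor:fixed}
Let $v$ belong to a safe $m$-item domain that contains XOS. Then $v$ has $12(s^3/m)^{1/5}$-supporting prices on every bundle of size $s\ge1$.
\end{corollary}

\begin{proof}
Every bundle has $1$-supporting prices, so assume that $12(s^3/m)^{1/5}<1$. Then $s\le m/2$. Set $\eps=(160s^3/m)^{1/5}$, so that $\eps<3(s^3/m)^{1/5}<1/4$ and $m-s\ge m/2=80s^3/\eps^5$. The claim follows from Theorem~\ref{thm:main}.
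\end{proof}

Our main results in this section concern the two known bounds.

\begin{theorem}\label{thm:five}
For every $m\ge5$, there are SFS valuations $f$ and $g$ on $m$ items such that:
\begin{enumerate}
\item the market with the two buyers $f$ and $g$ has no conditional equilibrium;
\item the submodular valuations together with $f$ form a safe domain, and the same holds for $g$.
\end{enumerate}
Hence SFS is not safe, and at least two maximal $m$-item domains contain the unit-demand valuations.
\end{theorem}

\begin{theorem}\label{thm:afs}
For every $m\ge4$, there is a valuation $v$ on $m$ items that is not AFS, such that $\mathrm{AFS}\cup\{v\}$ is a safe $m$-item domain.
\end{theorem}

We prove Theorem~\ref{thm:five} here and Theorem~\ref{thm:afs} in Appendix~\ref{app:afs}.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Identify five items with $\mathbb{Z}_5$, viewed as the vertices of a pentagon. Both $f$ and $g$ ignore all other items. A pair of vertices is an {\em edge} or a {\em diagonal}. A triple is a {\em path} if it is a rotation of $\{0,1,2\}$, and is {\em split} if it is a rotation of $\{0,2,3\}$. The values are as follows.
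\begin{center}
\begin{tabular}{cccccccc}
\toprule
 & one item & edge & diagonal & path & split & four items & five items\\
\midrule
$f$ & 21 & 24 & 42 & 42 & 54 & 64 & 80\\
$g$ & 21 & 42 & 24 & 54 & 42 & 64 & 80\\
\bottomrule
\end{tabular}
\end{center}
Both valuations are monotone, and the renaming $j\mapsto2j$ exchanges them. For the seven types of bundles, the marginal prices of $f$ sum to $21$, $6$, $42$, $36$, $54$, $64$ and $80$, respectively. So both valuations are SFS.

\medskip\noindent{\em Part 1.}
By symmetry, we may assume that $f$ holds at least three vertices. In each case, outward stability of one buyer contradicts individual rationality of the other.
\begin{itemize}
\item Suppose that $f$ holds all five. Each costs at least $21$, and $105>80$.
\item Suppose that $f$ holds four, say $\{1,2,3,4\}$. Buyer $g$ would gain $33$ from $\{1,2\}$ and $33$ from $\{3,4\}$, and $66>64$.
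\item Suppose that $f$ holds a path, so $g$ holds an edge. Buyer $f$ would gain $22$ from each end of that edge, and $44>42$.
\item Suppose that $f$ holds a split triple, so $g$ holds a diagonal. Buyer $f$ would gain $26$ from that diagonal, and $26>24$.
\end{itemize}

\noindent{\em Part 2.}
By symmetry it suffices to treat $f$. By Proposition~\ref{prop:onesfs}, we may assume that at least two buyers have valuation $f$. Call them {\em copies}, and take an optimal allocation.

No copy holds all five vertices, since moving one to another copy loses $16$ and gains $21$. No copy holds four vertices either. If another copy holds none, then moving a vertex of marginal value $10$ to her increases the welfare. If another copy holds the fifth vertex, then the two obtain $85$, whereas a split triple and a diagonal give $96$.

Bundles with at most two vertices have supporting prices. So does a path, with price $21$ on each end and $0$ in the middle. Hence we are done by Lemma~\ref{lem:transfer}, unless some copy holds a split triple, say $\{0,2,3\}$.

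In that case, consider any other copy. She holds some vertex, since otherwise moving vertex $2$ to her loses $12$ and gains $21$. If her only vertex is $1$, then the two copies obtain $75$, whereas $\{0,2\}$ and $\{1,3\}$ give $84$. The same applies to vertex $4$, by reflection. So she holds $\{1,4\}$, and there are exactly two copies.

Use supporting prices for the submodular buyers and marginal prices for the copies. Thus $p_0=30$, $p_2=p_3=12$ and $p_1=p_4=21$. All buyers are individually rational. By Lemma~\ref{lem:transfer}, nobody gains by adding a single item, so the submodular buyers are outward stable. The first copy gains $26\le42$ by adding $\{1,4\}$. The second gains $22\le24$ by adding any two vertices, and $38\le54$ by adding all three. This is a conditional equilibrium.
\end{proof}

\appendix
\section{Missing Proofs}\label{app:afs}

\begin{proof}[Proof of Theorem~\ref{thm:afs}]
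Write $M=S\cup\{x\}$, where $S=\{1,\ldots,m-1\}$. Let $\eps=1/(3m^2)$, and define
\[
v(B)=\one\big[B\cap\{1,2\}\ne\emptyset\big]+\eps\cdot\one[S\subseteq B].
\]
Since $v(S)>v(\{1,2\})+v(S\setminus\{1,2\})$, the valuation $v$ is not AFS. Every bundle that does not contain $S$ has supporting prices. On $S$ and on $M$, the marginal prices sum to $(m-1)\eps\le1$. So $v$ is SFS.

Consider a market from $\mathrm{AFS}\cup\{v\}$. We use the following observation twice.

\begin{quote}
$(*)$ Suppose that one buyer holds $M$ and no transfer of a single item increases the welfare. Then her marginal prices give a conditional equilibrium.
\end{quote}

Indeed, she is individually rational because she is SFS. Every other buyer $w$ satisfies $w(T)\le\sum_{j\in T}w(j)\le p(T)$, by~\eqref{eq:singles} and Lemma~\ref{lem:transfer}.

Take an optimal allocation. By $(*)$ and Lemma~\ref{lem:transfer}, we are done unless a buyer with valuation $v$ holds exactly $S$. In that case no second buyer has valuation $v$, since moving item $1$ to her would increase the welfare. So all other buyers are AFS. Let $u$ be the holder of $x$, and call the buyers other than $u$ and $v$ {\em minor}.

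By optimality, every minor buyer $w$ has $w(j)\le\eps$ for all $j\in S$. By~\eqref{eq:singles} and monotonicity, for all disjoint bundles $B$ and $T$,
\begin{equation}\label{eq:minor}
w(B)\le w(B\cap\{x\})+\eps\,|B\cap S|
\qquad\text{and}\qquad
w(T\mid B)\le w(T\cap\{x\}\mid B)+m\eps.
\end{equation}
Let $r$ be the largest value for the single item $x$ among the buyers other than $u$.

\medskip\noindent{\em Step 1: either the optimal allocation is stable, or $u$ has a large surplus.}
Set
\[
p_1=p_2=\frac{1-(m-4)\eps}{2},\qquad p_j=\eps\ \text{ for }j\in S\setminus\{1,2\},\qquad p_x=u(x).
\]
Then $p(S)=1+\eps$, so all buyers are individually rational. Buyer $v$ is outward stable. So are the minor buyers, by~\eqref{eq:minor} and because optimality gives $r\le u(x)$. We are therefore done unless $u(T\mid x)>p(T)$ for some $T\subseteq S$.

By optimality, $u(T'\mid x)\le\eps$ for every $T'\subseteq S$ that misses item $1$ or item $2$. Hence $\{1,2\}\subseteq T$ and $u(T\mid x)>1-m\eps$. It also follows that each of the items $1$ and $2$ has marginal value at least $1-(m+1)\eps$ to $u$ within $T\cup\{x\}$. The SFS inequality for this bundle gives
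\[
u(T)=u(T\cup\{x\})-u(x\mid T)\ge2-2(m+1)\eps.
\]
The optimal welfare is $1+\eps+u(x)$, and it is at least $u(T)+r$. Therefore
\begin{equation}\label{eq:surplus}
u(x)\ge r+1-(2m+3)\eps.
\end{equation}

\medskip\noindent{\em Step 2: a large surplus yields an equilibrium.}
Let $A$ maximize the welfare among the allocations in which $u$ holds at least one of the items $1$ and $2$. Call a transfer {\em admissible} if it preserves this property. An admissible transfer does not increase the welfare. There are two cases.

\medskip\noindent{\em Case 1: $u$ holds both $1$ and $2$.}
If $A_u=M$, then $(*)$ applies. Otherwise every bundle has supporting prices, and we use them. By Lemma~\ref{lem:transfer}, no admissible addition is profitable. Considering additions of a single item by $v$ gives $p_1,p_2\ge1$.

An inadmissible addition $T$ contains both $1$ and $2$, so $p(T)\ge2+p(T\cap\{x\})$. Buyer $v$ gains at most $1+\eps$ from it. A minor buyer gains at most $p(T\cap\{x\})+m\eps$, by~\eqref{eq:minor} and because adding $x$ alone is admissible. So all buyers are outward stable.

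\medskip\noindent{\em Case 2: $u$ holds exactly one of them, say $2$.}
Then $v$ holds item $1$. Otherwise a minor buyer holds it, and moving it to $v$ gains $1$ and loses at most $m\eps$. Use supporting prices for every buyer except $u$. Price each item of $A_u\cap S$ at $m\eps$, and price $x$ at $r$ if $x\in A_u$.

We first check that $u$ is individually rational. Giving item $1$ to $v$ and everything else to $u$ yields welfare at least $1+u(x)$, so the welfare of $A$ is at least as large. In $A$, buyer $v$ has value $1$. By~\eqref{eq:minor}, the minor buyers have total value at most $m\eps+r\cdot\one[x\notin A_u]$. Using~\eqref{eq:surplus}, we get
\[
u(A_u)\ge r\cdot\one[x\in A_u]+1-(3m+3)\eps\ge r\cdot\one[x\in A_u]+m^2\eps\ge p(A_u).
\]

It remains to check outward stability. Lemma~\ref{lem:transfer} covers all additions by $u$, and all additions by other buyers that avoid $A_u$. Buyer $v$ gains at most $\eps$ from any addition, and only if it contains item $2$, which costs $m\eps$.

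Now let $w$ be a minor buyer. If $x\notin A_w$, then $w(x\mid A_w)\le p_x$. For $x\notin A_u$ this was just shown. For $x\in A_u$, the bundle $A_w\cup\{x\}$ misses item $2$, so it has supporting prices and $w(x\mid A_w)\le w(x)\le r$.

Suppose that $w$ adds a set $T$ that meets $A_u$. If $T$ meets $A_u\cap S$, then $p(T)\ge m\eps+p(T\cap\{x\})$, which is at least her gain by~\eqref{eq:minor}. Otherwise $T\cap A_u=\{x\}$. Then $A_w\cup T$ misses item $2$, so it has supporting prices, and
\[
w(T\mid A_w)\le w(T\setminus\{x\}\mid A_w)+w(x)\le p(T\setminus\{x\})+r=p(T).
\]
Thus $(A,p)$ is a conditional equilibrium.
\end{proof}

\end{document}
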